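# The Capacity Region for Super-Resolution of Mutually Interfering Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how dense point sources can be if their locations and channel memberships are to be recovered from a superposition of band-limited returns. The point spread functions are deterministic, may be arbitrarily coherent, and may depend on continuous parameters such as depth. The sources are randomly placed, with no separation condition. Recovery is exact when every subset of channels carries fewer real parameters per unit volume than its joint passband has real degrees of freedom. In that case almost all sources can also be located with error proportional to the noise level, uniformly in their number. If some subset carries more, recovery is impossible even without noise. The result holds in every dimension and for any number of channels.

## 1. Introduction

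A sensor often records the returns of several channels at once, each with its own point spread function (PSF). We study the model

$$y(t)=\sum_{i=1}^I\sum_k a_{ik}\,g_{i,\theta_{ik}}(t-\tau_{ik}),\qquad t\in\mathbb R^d. \tag{1}$$

A source has a channel $i$, a location $\tau$, an amplitude $a$, and possibly a shape parameter $\theta\in\mathbb R^q$. All of these are unknown. For $q=0$, (1) is the demixing model of Li and Chi [1].

**Three-dimensional single-molecule imaging:** Fluorophores switch on at random, and the optics encode depth in the shape of the PSF [3]. Acquisition speed depends on how many fluorophores one frame can hold.

**Spike sorting:** Neurons near an electrode fire similar waveforms. Spikes overlap, and each must be attributed to a neuron.

**Multi-user channel identification:** Users occupy partly overlapping frequency bands, and the receiver must identify the paths of every user.

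In the first two applications the PSFs are smooth and strongly correlated, and nothing keeps the sources apart. We ask which source densities permit recovery under these conditions.

### 1.1 Related Work and Contributions

Building on [4], Li and Chi [1], [2] proved that a convex program demixes two channels. They assume independent random Fourier phases for the PSFs, separation within each channel, and a bandwidth exceeding the number of sources by logarithmic factors. Deterministic PSFs are raised as an open direction in [2]. Later guarantees for deterministic PSFs concern separated sources [5], [6] or the local geometry of least squares [7].

Parameter counting suggests a limit, the rate of innovation [8]. For one ideal channel in one dimension, Wax and Ziskind [9] showed that $N$ noiseless complex samples generically identify fewer than $2N/3$ sources. Wu and Verdú [10] proved that parameter counting also governs noise sensitivity when the sensing matrix is Gaussian or can be designed. In (1) the sensing operator is prescribed, and nearby sources make it arbitrarily ill-conditioned.

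We obtain the recovery region of (1), apart from its boundary. It has the form of a multiple-access capacity region and depends on the PSFs only through their passbands. Inside it the noise amplification is bounded for almost all sources, and outside it the sources are not identifiable.

Several ideas in the proof have earlier origins. Proposition 1 is a probabilistic analogue of the stationarity argument for secant varieties in [11], combined with von Neumann dimension as used in [12]. Propositions 2 and 3 adapt the tangential contact method [13] to infinite scenes. Lemma 2 uses the differential inequality of [14], Lemma 3 the area argument of coding theory [15], and Section 5.2 the method of van Trees [16].

### 1.2 Organization

Section 2 states the results. Sections 3, 4 and 5 prove exact recovery, stability and the converse. Section 6 gives examples and Section 7 concludes. We write $j=\sqrt{-1}$, $H(\cdot)$ for entropy and $I(\cdot\,;\cdot)$ for mutual information. Positive constants $c,C$ may depend on the model, but never on the scene size or the noise level. A *cell* is a unit cube $n+[0,1)^d$ with $n\in\mathbb Z^d$.

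## 2. The Capacity Region of Demixing

Signals take values in $\mathbb F=\mathbb R$ or $\mathbb C$, and $\kappa=1$ or $2$ accordingly. We regard $L^2$ as a real Hilbert space with $\langle u,v\rangle=\mathrm{Re}\int u\bar v$. Let $\mathcal H_B$ be the subspace of functions with spectrum in $B$.

A source is a pair $x=(\tau,\mu)$ with mark $\mu=(i,a,\theta)$, where $\theta$ lies in an open set $U_i\subset\mathbb R^q$. Its waveform is $h_x=a\,g_{i,\theta}(\cdot-\tau)$, and it has

$$p=d+\kappa+q$$

real coordinates. Marks are drawn from a finite measure $\lambda$. Its restriction $\lambda_i$ to channel $i$ has mass $\rho_i>0$ and a bounded, almost everywhere continuous density with compact support in $(\mathbb F\setminus\{0\})\times U_i$. When $\mathbb F=\mathbb C$, this density is invariant under rotation of $a$.

Write $\hat g_{i,\theta}(\xi)=w_i(\xi)\gamma_i(\theta,\xi)$. Here $w_i$ is bounded and measurable, and the passband $\Omega_i=\{w_i\ne0\}$ is bounded with positive measure. We assume the following.

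- **(A1)** The map $\theta\mapsto\gamma_i(\theta,\cdot)\in L^\infty(\Omega_i)$ is real-analytic, and $\int|\gamma_i(\theta,\xi)|^2d\lambda_i\ge c$ on $\Omega_i$.
- **(A2)** For each $\theta$, the functions $\gamma_i$, $\xi_k\gamma_i$ and $\partial_{\theta_l}\gamma_i$ are linearly independent on every subset of $\Omega_i$ of positive measure.
- **(A3)** Let $\mathcal T(i,\tau,\theta)$ be the $\mathbb F$-span of $g_{i,\theta}(\cdot-\tau)$ and its first derivatives in $(\tau,\theta)$. If $q\ge1$, the spaces of any two distinct triples meet only in $0$. If $q=0$, we require only that no $g_i$ be a multiple of a translate of another.

For $q=0$, (A1) and (A2) hold with $\gamma_i=1$, and (A3) is plainly necessary. Thus all distinguishable PSFs with bounded, compactly supported Fourier transforms are covered.

For a set $S$ of channels, let $\rho(S)=\sum_{i\in S}\rho_i$ and $\Omega_S=\bigcup_{i\in S}\Omega_i$. We omit $S$ when it contains all channels, and put $\mathcal H=\mathcal H_\Omega$. Define the *load*

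$$\beta=\max_{S\neq\emptyset}\frac{p\,\rho(S)}{\kappa\,|\Omega_S|}.$$

Let $X$ be the Poisson process of sources with intensity $d\tau\,\lambda(d\mu)$. Its image is (1) with the mean removed, that is, the collection of compensated Poisson integrals

$$Y(\varphi)=\int\langle h_x,\varphi\rangle\,(X-\mathbb EX)(dx),\qquad\varphi\in\mathcal H .$$

**Theorem 1 (exact recovery).** *If $\beta<1$, then $X$ is almost surely equal to a measurable function of $Y$. If $\beta>1$, it is not.*

For the noisy problem, let $L$ be an integer and $Q_L=[0,L)^d$. Draw $K$ independent sources with uniform locations in $Q_L$ and marks of law $\lambda/\rho$. We observe

$$o_K=y_K+\sigma W,\qquad y_K=\sum_{n\le K}h_{x_n},$$

where $W$ is standard white noise. An estimator outputs a list of at most $K$ sources. It *misses* a true source at accuracy $\alpha$ if no entry has the same channel and all $p$ coordinates within $\alpha$.

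**Theorem 2 (stability).** *Let $K=\lfloor\rho L^d\rfloor$.*

*(a) Suppose $\beta<1$. For every $\eta>0$ there are $A,\sigma_0,L_0$ such that, for all $0<\sigma\le\sigma_0$ and $L\ge L_0$, some estimator misses on average at most $\eta K$ sources at accuracy $A\sigma$.*

*(b) Suppose $\beta>1$. There is $\eta>0$ such that, for every $\sigma>0$ and all sufficiently large $L$, every estimator misses on average at least $\eta K$ sources at accuracy $\eta$.*

*Remark 1.* No incoherence is required. Making two PSFs more alike can affect the constants in Theorem 2, but the region stays the same as long as the passbands do.

*Remark 2.* The waveforms $\{h_x:x\in X\}$ can be recovered blindly, without knowing the PSFs, the intensities or the number of channels. By ergodicity, almost every realization of $Y$ determines its law. That law determines the Lévy measures of the vectors $(Y(\varphi_1),\dots,Y(\varphi_n))$, and hence the intensity measure of the Poisson set $\{h_x\}\subset L^2\setminus\{0\}$. This fixes the conditional law of $\{h_x\}$ given $Y$, which is a point mass when $\beta<1$.

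*Remark 3.* Our theorems concern random scenes and do not assert that a convex program attains the region. The estimator in Proposition 4 is a sliding-window rule, so any fixed accuracy is attained in time linear in $K$. Its constants are not explicit, and we claim no efficient implementation of the estimator with accuracy $A\sigma$.

## 3. Proof of Exact Recovery

Let $J_x:\mathbb R^p\to\mathcal H$ be the derivative of $h_x$, and let $T_x$ be its range. By (A2), $J_x$ is injective. Let $T(X)$ be the closed real span of the spaces $T_x$, $x\in X$. We show that these spaces are independent, that $Y$ determines $T(X)$, and that $T(X)$ determines the sources.

### 3.1 Preliminaries

We use the following known results.

- **Poisson calculus** [17]. By the Mecke formula, the expectation of a sum of $F(x_1,\dots,x_n,X\setminus\{x_1,\dots,x_n\})$ over distinct points of $X$ equals the integral of $\mathbb EF(x_1,\dots,x_n,X)$ against the product intensity. The Poincaré inequality bounds $\mathrm{Var}\,F$ by the integral of $\mathbb E(F(X+x)-F(X))^2$ against the intensity. By the Harris–FKG inequality, increasing square-integrable functionals are positively correlated.
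- **I-MMSE formula** [18]. For square-integrable $v$, $I(v;v+\sigma W)=\int_\sigma^\infty \mathrm{mmse}(r)\,r^{-3}dr$, where $\mathrm{mmse}(r)$ is the least mean squared error of estimating $v$ from $v+rW$.
- **Remez inequality** [19, Lemma 1, with polar coordinates]. Let $Q$ be a cube of side $\ell\ge1$ containing $\tau_0$. Let $\phi$ be entire with $|\phi(\tau_0+z)|\le Me^{b|z|}|\phi(\tau_0)|$, where $M\ge2$. If $E\subset Q$ and $|E|\ge m|Q|$, then

$$|\phi(\tau_0)|\le (C/m)^{C(\log M+b\ell)}\sup_E|\phi|. \tag{2}$$

Plancherel's theorem gives

$$\int\langle v(\cdot-\tau),\varphi\rangle^2d\tau\le\|\hat v\|_\infty^2\|\varphi\|^2. \tag{3}$$

Apply (3) to the derivatives of $h_x$, use Sobolev embedding in $(\tau,a,\theta)$, and dualize. For each fixed derivative $\partial^\alpha$ and marks in a fixed compact set, this gives

$$\Big\|\sum_n c_n\partial^\alpha h_{x_n}\Big\|^2\le C\sum_{\text{cells}}\Big(\sum_{\tau_n\in\text{cell}}|c_n|\Big)^2. \tag{4}$$

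For $b\in\{1\}$ in the real case, or $b\in\{1,j\}$ in the complex case, define $k_{t,b}\in\mathcal H$ by $\langle v,k_{t,b}\rangle=\mathrm{Re}(\bar b\,v(t))$. Let $\mathcal D$ be the span of these vectors with $t$ rational. It is dense in $\mathcal H$.

For a random closed subspace $V\subset\mathcal H$ that is stationary under integer shifts, let $P_V$ be its orthogonal projection and put

$$D(V)=\mathbb E\int_{[0,1)^d}\sum_b\|P_Vk_{t,b}\|^2dt .$$

This dimension per unit volume is additive on orthogonal sums, and $D(\mathcal H_B)=\kappa|B|$. Jointly stationary nested subspaces with equal $D$ coincide almost surely.

Consider a family $(v_n)$ in $\mathcal H$ attached to points of $\mathbb R^d$, stationary under all shifts. Suppose it has on average $\nu$ vectors per cell, with finite expected total squared norm per cell. By stationarity, $\mathcal A\varphi=(\langle v_n,\varphi\rangle)_n$ belongs to $\ell^2$ for all $\varphi\in\mathcal D$, almost surely. Let $V$ be the closed span of the family and $\mathcal V=\overline{\mathcal A\mathcal D}$. Put

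$$D(\mathcal V)=\mathbb E\sum_{n\in\text{cell}}\|P_{\mathcal V}e_n\|^2,$$

where $(e_n)$ is the standard basis of $\ell^2$. Call the family *minimal* if no member lies in the closed span of the others.

**Lemma 1.** *We have $D(V)\le D(\mathcal V)\le\nu$. If the family is minimal, then $D(V)=\nu$ and $\mathcal V=\ell^2$.*

*Proof.* Let $U:\mathcal H\to\ell^2$ be a stationary partial isometry. Sum $\langle Uk_{t,b},e_n\rangle^2$ over $b$ and $n$, and integrate over $t$. By stationarity, the expectation is the same whether $t$ or $n$ is restricted to one cell. Hence the initial and final spaces of $U$ have the same $D$.

Apply this to the polar decomposition of the closure of $\mathcal A$. Its kernel is contained in $V^\perp$, so $D(V)\le D(\mathcal V)\le\nu$.

Next consider $c\mapsto\sum c_nv_n$ on finite sequences. It is closable because its adjoint is defined on $\mathcal D$. For a minimal family its closure is injective, as one sees by pairing with biorthogonal vectors. Its range is dense in $V$. The same identity gives $D(V)=\nu$, and then $\mathcal V=\ell^2$. ∎

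### 3.2 Independence of the Tangent Spaces

**Proposition 1.** *There is a deterministic set $B\subset\Omega$ such that $\mathcal H_B\subset T(X)$ almost surely and, for each finite-dimensional $E\subset\mathcal H$,*

$$E\cap T(X)=E\cap\mathcal H_B\quad\text{almost surely.} \tag{5}$$

*Let $S_B$ be the set of channels with $\Omega_i\subset B$ up to a null set. Then*

$$D(T(X))=\kappa|B|+p\rho(S_B^c). \tag{6}$$

*If $\beta<1$, then $|B|=0$ and the columns of the $J_x$, $x\in X$, form a minimal family.*

*Proof.* The vectors that lie in $T(X)$ with probability one form a closed, shift-invariant subspace. It is $\mathbb F$-linear by rotation invariance. By Wiener's theorem on invariant subspaces, it equals some $\mathcal H_B$. Separability gives $\mathcal H_B\subset T(X)$ almost surely.

Translate a basis of $E$ by $\tau$ and project it onto $T(X)^\perp$. Its Gram matrix is analytic in $\tau$, so it has maximal rank for almost every $\tau$. This maximal rank is a shift-invariant function of $X$, hence constant by ergodicity. By stationarity, $\dim(E\cap T(X))$ is almost surely constant.

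Delete all points of $X$ in a ball. The resulting process has a law absolutely continuous with respect to that of $X$. The deletion therefore preserves this dimension, and it can only shrink the intersection. So it leaves $E\cap T(X)$ unchanged. By Kolmogorov's zero–one law, $E\cap T(X)$ is deterministic, which proves (5).

If the channel of $x$ is not in $S_B$, then (A2) gives $T_x\cap\mathcal H_B=0$. By (5) and Mecke's formula, every such $x\in X$ satisfies $T_x\cap T(X\setminus x)=0$, while $\mathcal H_B\subset T(X\setminus x)$. The projections of their columns onto $\mathcal H_B^\perp$ thus form a minimal family. All other columns project to zero. Lemma 1 gives (6).

Lemma 1 also gives $D(T(X))\le p\rho$, so $\kappa|\Omega_{S_B}|\le\kappa|B|\le p\rho(S_B)$. When $\beta<1$, this forces $S_B=\emptyset$ and $|B|=0$. ∎

For the rest of this section, assume $\beta<1$. Let $X'$ be a conditionally independent copy of $X$ given $Y$. The pair $(X,X')$ is stationary, $X'$ is Poisson, and both have image $Y$. We must show that $X=X'$.

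### 3.3 The Image Determines the Tangent Space

**Proposition 2.** *Almost surely, $T(X)=T(X')$.*

*Proof.* Order the points of each process randomly within each cell. Let $\mathcal C$ record the ordered channel labels of both processes in all cells, including the counts. For every point of either process, observe $u=x+r\zeta$ with independent standard Gaussian $\zeta\in\mathbb R^p$. Let $m(r)$ be the least expected squared error per cell of estimating the $\zeta$'s from $\mathcal C$ and all the $u$'s. We bound $m(r)$ in two ways.

First restrict the data to a cube of $n$ cells. Given their own channel labels, the points of $X$ are independent with bounded densities. Their noisy versions therefore carry at least $n(p\rho\log(1/r)-C)$ nats about them. Conditioning also on the labels of $X'$ costs at most the entropy of those labels, which is $O(n)$. At $r=1$, the information about both processes is $O(n)$.

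Apply the I-MMSE formula and let $n\to\infty$. By martingale convergence and stationarity, the average error in the cube tends to $m(r)$, and it is bounded by $2p\rho$. Hence

$$\int_r^1m(r')\frac{dr'}{r'}\ge p\rho\log\frac1r-C,\qquad\text{so}\qquad \limsup_{r\to0}m(r)\ge p\rho. \tag{7}$$

For the second bound, extend $h_x$ smoothly to all marks using a cutoff. Let $Y_r$ and $Y_r'$ be the compensated images of the two displaced Poisson processes. They are functions of the data. Form $\mathcal A$ and $\mathcal V$ from the columns of $J_x$, $x\in X$, and of $-J_{x'}$, $x'\in X'$. Since $X$ and $X'$ have the same image, Taylor's formula, the Poisson isometry and (3) give

$$r^{-1}\big(Y_r(\varphi)-Y'_r(\varphi)\big)\longrightarrow\langle\zeta,\mathcal A\varphi\rangle\quad\text{in }L^2,\qquad\varphi\in\mathcal D .$$

Given the two ordered processes and these limits, the conditional mean of $\zeta$ is $P_{\mathcal V}\zeta$. Its error per cell is $2p\rho-D(\mathcal V)$. Approximate this conditional mean in one cell by a bounded continuous function of finitely many labels, coordinates and limits. Substitute the noisy coordinates and the difference quotients. This gives

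$$\limsup_{r\to0}m(r)\le2p\rho-D(\mathcal V).$$

With (7) and Lemma 1, we obtain

$$D\big(\overline{T(X)+T(X')}\big)\le D(\mathcal V)\le p\rho=D(T(X))=D(T(X')).$$

The three subspaces therefore coincide. ∎

### 3.4 Exclusion of Spurious Sources

**Proposition 3.** *Almost surely, every function $v=g_{i',\theta'}(\cdot-\tau')$ that lies in $T(X)$ lies in $T_x$ for a single $x\in X$.*

*Proof.* The columns of the $J_x$ have a biorthogonal family in $T(X)$. After normalization, that family is stationary and minimal, so it spans $T(X)$ by Lemma 1. Thus a vector of $T(X)$ is determined by its biorthogonal coefficients. It suffices to rule out nonzero coefficient blocks $c_1,c_2$ at two distinct sources $x_1,x_2$. Such blocks would satisfy

$$P\big(v-J_{x_1}c_1-J_{x_2}c_2\big)=0, \tag{8}$$

where $P$ projects onto $T(X\setminus\{x_1,x_2\})^\perp$.

By Mecke's formula, we may take $P$ independent of $x_1,x_2$, and fix their channels and amplitudes. We must show that (8) is solvable only for a null set of $z=(\tau_1,\theta_1,\tau_2,\theta_2)$.

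Let $E_k$ be the span of the first and second derivatives of $h$ at $x_k$. We have $E_1\cap E_2=0$ for almost every $z$. Indeed, the joint Gram determinant of orthonormal bases of the two spaces is analytic in $\tau_1-\tau_2$ and tends to $1$ at infinity. By (5) and Fubini's theorem, $P$ is almost surely injective on $E_1\oplus E_2$ for almost every $z$. The dimensions of $E_1,E_2$ are locally constant off a closed null set. So these properties hold on an open set $O$ of full measure.

The solutions $(z,\tau',\theta',c_1,c_2)$ of (8) with $c_1,c_2\ne0$ form a real-analytic set, and hence a countable union of smooth manifolds. Suppose their projection to $z$ has positive measure. By Sard's theorem, the projection is a submersion into $O$ on an open part of one of these manifolds. Shrink that part so that the map to $(\tau',\theta')$ has constant rank. This rank is at most $d+q$, whereas $z$ has dimension $2(d+q)$. There is therefore a curve of solutions along which $v$ is fixed and $z$ moves.

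Differentiate (8) along this curve. The derivative of $J_{x_k}c_k$ lies in $E_k$, so both derivatives vanish. Hence a fixed nonzero vector belongs to $\mathcal T(i,\tau,\theta)$ for infinitely many $(\tau,\theta)$. For $q\ge1$ this contradicts (A3). For $q=0$ it puts infinitely many translates of a nonzero $L^2$ function in one finite-dimensional space, which is impossible. ∎

*Proof of Theorem 1 for $\beta<1$.* Let $x'=(\tau',i',a',\theta')\in X'$. By Propositions 2 and 3, $g_{i',\theta'}(\cdot-\tau')\in T_x$ for some $x\in X$. If $q\ge1$, (A3) shows that $x$ and $x'$ have the same channel, location and shape.

If $q=0$, we obtain $\hat g_{i'}e^{-j2\pi\xi\cdot\tau'}=\ell\,\hat g_ie^{-j2\pi\xi\cdot\tau}$ with $\ell$ affine in $\xi$. By symmetry, $x$ is related in the same way to some $x''\in X'$, with an affine factor $\ell'$. For each pair of channels, at most one relative shift makes the ratio of their transforms a polynomial. Almost surely no two distinct Poisson points have that shift. So $x''=x'$ and $\ell\ell'=1$. Thus $\ell$ is constant, and (A3) gives $i=i'$ and $\tau=\tau'$.

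The set $\mathcal S$ of channels, locations and shapes is therefore determined by $Y$. Given $\mathcal S$, the amplitudes are independent and bounded. Moreover,

$$Y(\varphi)-\mathbb E[Y(\varphi)\mid\mathcal S]=\langle a-\mathbb E[a\mid\mathcal S],\mathcal A\varphi\rangle,$$

where $\mathcal A$ is now formed from the amplitude columns alone. These columns are minimal, so $\mathcal A\mathcal D$ is dense in $\ell^2$ by Lemma 1. Each centered amplitude is a conditional $L^2$ limit of observed quantities, and is thus determined by $Y$. ∎

## 4. Proof of Stability

Partition the coordinates in each channel into dyadic boxes of side $2^{-k}$. Let $z_n$ be the box containing $x_n$, and let $Z_k$ be the multiset $\{z_1,\dots,z_K\}$. We bound the conditional entropy of $Z_k$, first at coarse scales and then down to the noise level. We then convert this bound into a guarantee for individual sources.

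### 4.1 Coarse Scales

**Proposition 4.** *Suppose $X$ is a function of $Y$, and let $K=\lfloor\rho L^d\rfloor$. For every $k$ and $\epsilon>0$, we have $H(Z_k\mid o_K)\le\epsilon K$ for all sufficiently small $\sigma$ and large $L$, with thresholds depending only on $k$, $\epsilon$ and the model.*

*Proof.* Consider the multiset of boxes occupied by $X$ in one cell. With probability at least $1-\epsilon'$, it equals a finite-valued function of finitely many $Y(\varphi)$ with $\varphi\in\mathcal D$. By inner regularity, shrink the level sets of this function to disjoint compact sets, and decode to the nearest one. The resulting rule errs with probability at most $3\epsilon'$ under any perturbation of sufficiently small mean square.

Couple the finite scene with $X$ so that they differ inside $Q_L$ by $O(L^{d/2})$ sources on average. Subtract from $o_K$ the mean image of the Poisson sources in $Q_L$, and apply the rule in every cell. Averaged over cells, the perturbation has mean square $O(\sigma^2)+o(1)$. Here the sources outside $Q_L$ contribute $o(1)$ by the Poisson isometry, and the unmatched sources contribute $o(1)$ by (4).

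The cell counts have uniformly bounded moments. Fano's inequality therefore bounds the conditional entropy per cell by a quantity that tends to zero with $\epsilon'$. ∎

### 4.2 Fine Scales

Let $P$ project onto $T(X)^\perp$. For a fixed source $x$, put $\Lambda(x)=\lambda_{\min}(J_x^*PJ_x)$.

**Lemma 2.** *If $\beta<1$, then uniformly over marks in the support of $\lambda$,*

$$\mathbb P(\Lambda(x)<s)\le C e^{-c\sqrt{\log(1/s)}},\qquad 0<s<1 .$$

*Proof.* Fix $u_1>1$ with $u_1\beta<1$, and let $\mathbb P_u$ refer to intensity $u\lambda$. By (5), $\Lambda(x)>0$ almost surely under $\mathbb P_{u_1}$. Also $\Lambda$ is locally Lipschitz in the mark, uniformly in $X$. Compactness gives $\delta>0$ with $\mathbb P_{u_1}(\Lambda(x)<\delta)\le1/4$ for all marks in the support.

Fix a mark and a cube $Q$ of side $\ell\ge1$. Define

$$F=\frac1{|Q|}\int_Q\big(1-\Lambda(\tau,\mu)/\delta\big)_+d\tau .$$

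This is an increasing functional of $X$, and $\mathbb E_uF\le1/4$ for $u\le u_1$. Adding a source decreases $P$ by a projection of rank at most $p$. By (3), it increases $F$ by at most $b=C/|Q|$.

Restrict $X$ to a finite window containing $N$ points, and let $\mathcal E=\{F>1/2\}$. The functional $N+(1/2-F)_+/b$ is increasing, and its second term vanishes on $\mathcal E$. The Harris–FKG inequality gives

$$u\frac{d}{du}\mathbb P_u(\mathcal E)=\mathrm{Cov}_u(N,1_{\mathcal E})\ge\frac{\mathbb E_u(1/2-F)_+}{b}\,\mathbb P_u(\mathcal E)\ge\frac{\mathbb P_u(\mathcal E)}{4b}.$$

Integrate over $[1,u_1]$ and enlarge the window. We obtain $\mathbb P_1(\mathcal E)\le e^{-c\ell^d}$.

Outside $\mathcal E$, some $\tau_0\in Q$ has $\Lambda\ge\delta/2$. The function $\phi(\tau)=\det(J_{\tau,\mu}^*PJ_{\tau,\mu})$ is entire and satisfies $|\phi(\tau_0+z)|\le Ce^{C|z|}$. Moreover, $\phi(\tau_0)\ge(\delta/2)^p$ and $\phi\le C\Lambda$ on $\mathbb R^d$. By (2), the set $\{\Lambda<s\}$ occupies at most a fraction $Cs^{c/\ell}$ of $Q$. Stationarity now gives

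$$\mathbb P(\Lambda<s)\le e^{-c\ell^d}+Cs^{c/\ell}.$$

For small $s$, take $\ell=\sqrt{\log(1/s)}$. ∎

**Proposition 5.** *Let $\beta<1$ and $K=\lfloor\rho L^d\rfloor$. For every $\epsilon>0$ there are $A,\sigma_0,L_0$ such that $H(Z_k\mid o_K)\le\epsilon K$ whenever $\sigma\le\sigma_0$, $L\ge L_0$ and $2^{-k}\ge A\sigma$.*

*Proof.* Put $r=2^{-k}$ and $s=\max(r,\sigma/r)$, and suppose both are small. Reveal $z_1,\dots,z_K$. Let $u_n=\mathbb E[x_n\mid z_n]$ and $\zeta=(x-u)/r$. The blocks of $\zeta$ are conditionally independent, centered and bounded.

Let $J$ be the Jacobian of $y_K$ at $u$, and put

$$N_u=s(s+J^*J)^{-1},\qquad M=(s+J^*J)^{-1}J^* .$$

Then $\|M\|\le s^{-1/2}$. The estimator $\hat\zeta=M(o_K-y_K(u))/r$ satisfies

$$\zeta-\hat\zeta=N_u\zeta-Me-(\sigma/r)MW,$$

where the Taylor remainder obeys $\mathbb E\|e\|^2\le Cr^2K$ by (4). Thus

$$\mathbb E|\zeta-\hat\zeta|^2\le C(\mathbb E\,\mathrm{Tr}\,N_u+Ks).$$

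Replacing $u$ by $x$ changes $J$ by at most $CKr$ in nuclear norm. It therefore changes $\mathrm{Tr}\,N_u$ by at most $CKr/\sqrt s\le CK\sqrt s$.

By the Schur complement formula, the first diagonal block of $N_x$ is

$$s\big(s+J_{x_1}^*RJ_{x_1}\big)^{-1},\qquad R=s\Big(s+\sum_{n\ge2}J_{x_n}J_{x_n}^*\Big)^{-1}.$$

The other $K-1$ sources can be embedded in $X$, conditioned on the event that $Q_L$ contains at least $K-1$ points. This event has probability at least $1/2$, and under the embedding $R\succeq P$. Lemma 2, applied at level $\sqrt s$, bounds the mean squared error per source by

$$\psi(s)=Ce^{-c\sqrt{\log(1/s)}} .$$

By Markov's inequality, a block of $\zeta-\hat\zeta$ exceeds $\psi^{1/3}$ in norm with probability at most $\psi^{1/3}$. A source lies within $r\psi^{1/3}$ of the boundary of its next dyadic box with probability at most $C\psi^{1/3}$. So that box is decoded with error probability at most $C\psi^{1/3}$.

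Given $Z_k$, the order of the revealed boxes is independent of the unordered scene and the noise. Fano's inequality therefore gives

$$H(Z_{k+1}\mid Z_k,o_K)\le CK\,\psi\big(\max(2^{-k},2^k\sigma)\big)^{1/6}.$$

The series $\sum_n\psi(2^{-n})^{1/6}$ converges. Hence these bounds, summed over $k\ge k_0$ with $2^{-k}\ge A\sigma$, total at most $\epsilon K/2$ once $k_0$ and $A$ are large. Proposition 4 and the proved half of Theorem 1 handle level $k_0$. ∎

### 4.3 From Entropy to Individual Sources

A small joint entropy does not by itself control the marginals. We obtain that control by comparing with a slightly denser scene.

**Lemma 3.** *Let $K<K'\le CL^d$, let $Z_k'$ describe the scene with $K'$ sources, and put*

$$\gamma=\log\frac{K'}K+\frac{H(Z'_k\mid o_{K'})+C2^{-kp}K'}{K'-K}.$$

*For the scene with $K$ sources, some estimator misses on average at most $2\sqrt\gamma K$ sources at accuracy $2^{-k}$.*

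*Proof.* Let $e(n)=H(z_1\mid o_n)$. It is nondecreasing in $n$, since an additional source is independent noise. Conditioning on the unordered scene gives $e(n)\ge\log n-C2^{-kp}$ for $n\le K'$, where the correction accounts for sources sharing a box.

Use the chain rule, revealing and subtracting one source at a time:

$$\sum_{n\le K'}e(n)\le H(z_1,\dots,z_{K'}\mid o_{K'})\le H(Z_k'\mid o_{K'})+\log K'! .$$

It follows that $e(K)-\log K\le\gamma$.

Let $N_z$ be the number of sources in box $z$, and let $\pi(z)=\mathbb E[N_z\mid o_K]$. Then $e(K)-\log K=-\mathbb E\log\pi(z_1)$. By Jensen's inequality,

$$\mathbb E\log^+\pi(z_1)\le\frac1K\sum_z\mathbb E\,\pi(z)(\pi(z)-1)_+\le\frac1K\sum_z\mathbb EN_z(N_z-1)\le C2^{-kp}.$$

After enlarging the constant in $\gamma$, we have $\mathbb E(1-\pi(z_1))_+\le\gamma$. So $\pi(z_1)>1-\sqrt\gamma$ with probability at least $1-\sqrt\gamma$.

List the centers of the $K$ boxes with largest $\pi$. Either these include every box with $\pi>1-\sqrt\gamma$, or their total $\pi$-mass is at least $(1-\sqrt\gamma)K$. The claim follows. ∎

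*Proof of Theorem 2(a).* Choose $h>0$ much smaller than $\eta^2$, with $(1+h)\beta<1$. Apply Proposition 5 at intensity $(1+h)\lambda$ with $\epsilon=h^2$. Choose $k$ with $A\sigma\le2^{-k}<2A\sigma$, and take $K'=\lfloor(1+h)\rho L^d\rfloor$. For small $\sigma$ and large $L$, Lemma 3 applies with $\gamma\le Ch$. ∎

## 5. Proof of the Converse

Assume $\beta>1$. A dimension count limits the rate at which errors can decrease with $\sigma$, but does not show that they stay bounded away from zero. For that we determine the mutual information to within a constant per source.

### 5.1 Reduction and a Spectral Estimate

Choose an inclusion-minimal set $S$ with $p\rho(S)>\kappa|\Omega_S|$. Approximate the densities of its channels from below by smooth compactly supported ones, rotation invariant in the complex case. For a small $\delta\in(0,1/4)$, we obtain a measure $\lambda_0$ on these channels such that $(1+4\delta)\lambda_0\le\lambda$, the set $S$ still violates its inequality, and (A1) still holds. Smooth compactly supported densities have finite Fisher information.

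In this section, write $\Omega=\Omega_S$ and $\mathcal H=\mathcal H_{\Omega_S}$, and let $\rho_0(\cdot)$ denote the masses of $\lambda_0$, with $\rho_0=\rho_0(S)$.

For the Poisson process with mark measure $\lambda_0$, we have $T(X)=\mathcal H$. Otherwise $S_B\ne S$, and minimality of $S$ gives $\kappa|B|\ge p\rho_0(S_B)$. Then (6) gives $\kappa|\Omega|\ge p\rho_0(S)$, a contradiction.

Divide all transforms by $\omega^{1/2}$, where $\omega(\xi)=\kappa^{-1}\int|\hat h_{0,\mu}(\xi)|^2\lambda_0(d\mu)$. By (A1), the new transforms and their derivatives remain bounded. The assumptions, and hence the preceding conclusion, hold for the new PSFs. Since $\omega$ is bounded, the original noisy observation can be simulated from the new one at noise level $\sigma/\|\omega\|_\infty^{1/2}$. We may therefore assume

$$\iint\langle h_{\tau,\mu},v\rangle^2d\tau\,\lambda_0(d\mu)=\|v\|^2\quad(v\in\mathcal H),\qquad\int\|h_{0,\mu}\|^2\lambda_0(d\mu)=\kappa|\Omega|. \tag{9}$$

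For the Poisson process with mark measure $u\lambda_0$, $1\le u\le2$, let $R_s$ be the decreasing strong limit of $s(s+\sum J_xJ_x^*)^{-1}$ over growing windows. Define

$$f_\mu(\tau)=\langle R_sh_{\tau,\mu},h_{\tau,\mu}\rangle,\qquad \varepsilon_\mu=\mathbb Ef_\mu(0),\qquad\varepsilon(u,s)=\int\varepsilon_\mu\,\lambda_0(d\mu).$$

We have $\langle R_sv,v\rangle=\inf_c(\|v-\sum J_xc_x\|^2+s|c|^2)$ over finite sequences $c$. Thus $\varepsilon$ decreases in $u$ and increases in $s$. Since $T(X)=\mathcal H$, we also have $\varepsilon(1,s)\to0$ as $s\to0$.

**Lemma 4.** *For small $s$, $\varepsilon(1+\delta,s)\le C/\log^2(1/s)$.*

*Proof.* The operator $\mathbb ER_s$ is a nonnegative Fourier multiplier. Hence $\varepsilon_\mu\le C\varepsilon$, and there is $b\ge1$ such that

$$\mathbb E\|R_s^{1/2}\partial_\tau^\alpha h_{\tau,\mu}\|^2\le b^{2|\alpha|}\varepsilon_\mu\quad\text{for all }\alpha. \tag{10}$$

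*Step 1: adding a source.* Adding $x$ decreases $R_s$ by

$$\Delta_x=R_sJ_x(s+J_x^*R_sJ_x)^{-1}J_x^*R_s .$$

This operator has rank at most $p$ and satisfies $0\preceq\Delta_x\preceq1$. The resolvent identity gives

$$\mathrm{Tr}\,\Delta_x=-s\,\partial_s\log\det(1+J_x^*R_sJ_x/s). \tag{11}$$

Put $\mathcal I(u,s)=\int\mathbb E\,\mathrm{Tr}\,\Delta_{0,\mu}\,\lambda_0(d\mu)$. Increase $u$ slightly, and retain only the event that exactly one new point falls in a large window. By stationarity and (9), the lower right derivative of $-\varepsilon$ in $u$ is at least $\mathcal I$. Since $\varepsilon$ is monotone,

$$\int_{u_0}^{u_0+h}\mathcal I(u,s)\,du\le\varepsilon(u_0,s). \tag{12}$$

For a cube $Q$, adding a source changes $\int_Qf_\mu$ by at most $C\,\mathrm{Tr}\,\Delta_x\le C$, by (3). The expected change, integrated over $x$, is at most $C|Q|\mathcal I$. The Poincaré inequality gives

$$\mathrm{Var}\int_Qf_\mu\le C|Q|\,\mathcal I. \tag{13}$$

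*Step 2: comparing $s$ with $s^2$.* From now on, evaluate $f_\mu$ and $\varepsilon_\mu$ at $s^2$. Let $q_\mu=\mathbb P(f_\mu(0)\ge s^{1/2})$.

If $M_1\succeq M_2\succ0$, then $\det M_1/\det M_2\ge\langle M_1c,c\rangle/\langle M_2c,c\rangle$ for every $c\ne0$. Choose $c$ with $J_xc=h_x$. On the event defining $q_\mu$, the determinant in (11) is at least $cs^{-1/2}$ times larger at $s^2$ than at $s$. Therefore

$$c\log(1/s)\int q_\mu\,d\lambda_0\le\int_{s^2}^s\mathcal I(u,s')\frac{ds'}{s'}.$$

By (12), some $u\in[u_0,u_0+h]$ satisfies

$$\int q_\mu\,d\lambda_0+\mathcal I(u,s^2)\le C\vartheta,\qquad\vartheta=\varepsilon(u_0,s)/h .$$

Since $\varepsilon_\mu\le C\varepsilon(u,s^2)$, the marks with $\varepsilon_\mu\ge c\,\varepsilon(u,s^2)$ have measure bounded below. Fix one of them with $q_\mu\le C\vartheta$.

*Step 3: spreading over a cube.* Let $Q$ have side $\ell\ge1$. Put $\Phi(\tau)=R_{s^2}^{1/2}h_{\tau,\mu}$ and $N=\int_Q\|\Phi\|^2$, so that $\mathbb EN=\varepsilon_\mu\ell^d$. Let $\mathcal G$ be the event that

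$$N\ge\tfrac14\mathbb EN\qquad\text{and}\qquad\sum_\alpha(2b)^{-2|\alpha|}\int_Q\|\partial^\alpha\Phi\|^2\le4(4/3)^dN .$$

By (10), $\mathbb E[N1_{\mathcal G}]\ge\mathbb EN/2$.

On $\mathcal G$, Sobolev embedding gives $\sup_Q\|\partial^\alpha\Phi\|\le C(2b)^{|\alpha|}\sqrt N$. Choose $\tau_0\in Q$ with $\|\Phi(\tau_0)\|^2\ge N\ell^{-d}$, and apply (2) to $\langle\Phi(\tau),\Phi(\tau_0)\rangle$. It follows that $f_\mu\ge e^{-C\ell}\varepsilon_\mu$ on at least half of $Q$.

Take $\ell=c\log(1/s)$, with $c$ so small that $e^{-C\ell}\ge s^{1/4}$. If $\varepsilon_\mu\ge s^{1/4}$, then $\mathbb P(\mathcal G)\le2q_\mu\le C\vartheta$. The Cauchy–Schwarz inequality and (13) give

$$\tfrac14(\mathbb EN)^2\le C\vartheta\big((\mathbb EN)^2+C\ell^d\vartheta\big).$$

For small $\vartheta$, this implies $\varepsilon_\mu\le C\vartheta\ell^{-d/2}$. Including the case $\varepsilon_\mu<s^{1/4}$, we have proved

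$$\varepsilon(u_0+h,s^2)\le\frac{C\,\varepsilon(u_0,s)}{h\sqrt{\log(1/s)}}+Cs^{1/4}\qquad\text{whenever }\varepsilon(u_0,s)\le c_1h, \tag{14}$$

for small $s$ and a constant $c_1>0$.

*Step 4: iteration.* Set $s_k=s_0^{2^k}$, $h_k=\delta2^{-k/4}/7$ and $u_k=1+\sum_{l<k}h_l\le1+\delta$. For sufficiently small $s_0$, we have $\varepsilon(1,s_0)\le c_1\delta/7$, and the coefficient of $\varepsilon$ in (14) is at most $1/8$ at every step. Decreasing $s_0$ further to absorb the last term, induction gives $\varepsilon(u_k,s_k)\le c_1\delta4^{-k}/7$. Monotonicity completes the proof. ∎

### 5.2 Mutual Information

Let $F(n)=I(y_n;o_n)$ for $n$ sources with mark law $\lambda_0/\rho_0$. Put

$$K_1=\lfloor(1+\delta)\rho_0L^d\rfloor,\qquad K_2=\lfloor(1+2\delta)\rho_0L^d\rfloor.$$

**Proposition 6.** *There is a constant $C$, independent of $\sigma\in(0,1)$, such that $F(K_2)-F(K_1)\le CL^d$ for all sufficiently large $L$.*

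*Proof. Upper bound on $F(K_2)$.* Let $\mathcal K=\int_{Q_L}\int h_x\otimes h_x\,d\lambda_0\,d\tau$. By (9), $0\preceq\mathcal K\preceq1$ and $\mathrm{Tr}\,\mathcal K=\kappa|\Omega|L^d$. Also $\mathrm{Tr}\,\mathcal K^2$ is the integral over $Q_L^2$ of a nonnegative function of $\tau-\tau'$ whose total integral is $\kappa|\Omega|$. So $\mathrm{Tr}(\mathcal K-\mathcal K^2)=o(L^d)$.

The covariance of $y_{K_2}$ is at most $2\mathcal K$. For $t\in[0,1]$ and $A>0$, we have $\log(1+At)\le t\log(1+A)+C_At(1-t)$. The Gaussian bound on mutual information therefore gives

$$F(K_2)\le\tfrac12\log\det(1+2\mathcal K/\sigma^2)\le L^d\big(\kappa|\Omega|\log(1/\sigma)+C+o(1)\big). \tag{15}$$

*Lower bound on $F(K_1)$.* Work at noise level $r<1$ and reveal the channel labels. Choose a smooth cutoff $0\le\chi\le1$ with bounded derivatives. It vanishes on $\partial Q_L$ and equals $1$ at distance at least $1$ from the boundary.

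For each coordinate $k$, let $D_k$ be the partial derivative in that coordinate, multiplied by $\chi$ at the corresponding source. Let $\delta_k=-D_k^*$ in $L^2$ of the prior. Then $\delta_k=D_k+\varsigma_k$, where $\varsigma_k$ depends only on that source and $\mathbb E\varsigma_k^2\le C$. Define

$$v_k=D_ky_{K_1},\quad\Gamma=\sum_kv_k\otimes v_k,\quad G=(r+\Gamma)^{-1},\quad\Pi=G\Gamma,\quad b_k=Gv_k,$$

$$\Xi=\sum_k\big(r^{-1}W(v_k)\,b_k+\delta_kb_k\big).$$

For any estimator $\hat y$, integrate by parts in the source coordinates with the observation fixed. This gives

$$\mathbb E\langle y_{K_1}-\hat y,\Xi\rangle=-\mathbb E\,\mathrm{Tr}\,\Pi .$$

The two parts of $\Xi$ are orthogonal in $L^2$. The first has second moment $r^{-2}\mathbb E\,\mathrm{Tr}\,\Pi^2\le r^{-2}\mathbb E\,\mathrm{Tr}\,\Pi$. For coordinates of different sources, two integrations by parts give

$$\mathbb E\langle\delta_kb_k,\delta_lb_l\rangle=\mathbb E\langle D_lb_k,D_kb_l\rangle.$$

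Now $D_lb_k=GD_lv_k-G(D_l\Gamma)Gv_k$. The first term vanishes unless $k$ and $l$ belong to the same source. Further, $\|D_l\Gamma\|_{\rm HS}\le C$, $\|G\|\le1/r$, and the operator with columns $Gv_k$ has norm at most $r^{-1/2}$. Hence $\sum_k\|D_lb_k\|^2\le Cr^{-3}$ for each $l$. Bounding the same-source terms directly, we conclude that $\mathbb E\|\sum_k\delta_kb_k\|^2\le CL^dr^{-3}$. By the Cauchy–Schwarz inequality,

$$\mathrm{mmse}(r)\ge r^2\,\mathbb E\,\mathrm{Tr}\,\Pi-CrL^d\cdot r^{0}. \tag{16}$$

To make the remainder negligible, repeat the same computation with $G=(s+\Gamma)^{-1}$ for a free parameter $s\in(0,1)$. The bound on the second part of $\Xi$ becomes $CL^ds^{-3}$, and (16) becomes

$$\mathrm{mmse}(r)\ge r^2\,\mathbb E\,\mathrm{Tr}\,\Pi-Cr^4s^{-3}L^d .$$

We take $s=\sqrt r$, so that the remainder is $Cr^{5/2}L^d$.

Changing one source changes $\mathrm{Tr}\,\Pi$ by at most $p$. Passing to a Poisson number of sources with mean $(1+\delta)\rho_0L^d$ therefore changes its expectation by $o(L^d)$. By (9), $\mathrm{Tr}\,\Pi$ is at least the integral of $\langle\Pi h_x,h_x\rangle$ over sources located in $Q_L$. Far from the boundary, $1-\Pi$ converges locally to $R_s$. Consequently,

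$$\liminf_{L\to\infty}\frac{\mathrm{mmse}(r)}{r^2L^d}\ge\kappa|\Omega|-\varepsilon(1+\delta,\sqrt r)-C\sqrt r .$$

By Lemma 4, the last two terms are integrable against $dr/r$ near zero. The I-MMSE formula and Fatou's lemma give

$$\liminf_{L\to\infty} L^{-d}F(K_1)\ge\kappa|\Omega|\log(1/\sigma)-C.$$

Subtract this from (15). ∎

*Proof of Theorem 2(b).* It suffices to consider $\sigma<1$. By the chain rule, $F(n)-F(n-1)=I(x_1;o_n)$, and this is nonincreasing in $n$. Proposition 6 gives

$$I(x_1;o_n)\le C_0\qquad\text{for all }n\ge K_2\text{ and large }L,$$

with $C_0$ independent of $\sigma$.

Consider the original scene with any $K\in[(1-\delta)\rho L^d,\rho L^d]$. Split its mark measure into $(1+4\delta)\lambda_0$ and a remainder, and reveal all sources drawn from the remainder. With probability tending to one, at least $K_2$ sources stay hidden.

A list of at most $K$ entries that is independent of $x_1$ finds $x_1$ at accuracy $\eta$ with probability at most $C\eta^p$. By data processing, any estimator finds a given hidden source with probability at most

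$$\frac{C_0+\log2}{\log(1/(C\eta^p))}.$$

This is below $1/2$ for small $\eta$. A fixed positive fraction of all sources is therefore missed. Decreasing $\eta$ proves the claim, uniformly over this range of $K$. ∎

*Proof of Theorem 1 for $\beta>1$.* Suppose $X$ were a function of $Y$. Apply Proposition 4 with $K'=\lfloor\rho L^d\rfloor$, and Lemma 3 with $K=\lfloor(1-h)K'\rfloor$. Choose $h<\delta$ small, then $k$ large and $\epsilon$ small. At some fixed $\sigma>0$ and for all large $L$, we obtain an estimator that misses fewer than $\eta K$ sources at accuracy $\eta$. This contradicts the preceding proof. ∎

## 6. Examples

**A common passband.** Take $d=1$, complex amplitudes, and any number of fixed distinguishable PSFs with the same passband. A scene of length $L$ has $N=|\Omega|L$ Nyquist samples. With $K_i=\rho_iL$, the threshold is

$$K_1+\dots+K_I=\tfrac23N .$$

**Nested passbands.** For two fixed real PSFs in one dimension with $\Omega_1\subset\Omega_2$, the region is

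$$2\rho_1<|\Omega_1|,\qquad 2(\rho_1+\rho_2)<|\Omega_2|.$$

**Astigmatic imaging.** Let $d=2$, let the passband be a disc of radius $f_c$, and let

$$\hat g_\theta(\xi)=w(\xi)\exp\big(-s_1(\theta)\xi_1^2-s_2(\theta)\xi_2^2\big).$$

Assume that the depth curve $\theta\mapsto(s_1,s_2)$ is real-analytic and injective, with nonzero derivative. Then (A1) and (A2) are immediate. For (A3), an identity $P_1e^{Q_1}=P_2e^{Q_2}$ on a set of positive measure, with polynomials $Q_1,Q_2$ and nonzero polynomials $P_1,P_2$, forces $Q_1-Q_2$ to be constant.

The critical density is thus $\pi f_c^2/4$ fluorophores per unit area. If the depths are restricted to finitely many known layers, it is $\pi f_c^2/3$, regardless of the number of layers.

## 7. Conclusions

For randomly placed sources, the parameter counts over subsets of channels are the only obstruction to demixing and super-resolution with distinguishable PSFs. When all of them hold strictly, recovery is exact without noise and linearly stable for almost all sources. When one of them is exceeded, the sources are not identifiable. The boundary $\beta=1$, explicit bounds on the noise amplification, and practical algorithms attaining the region remain open.
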